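\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mA}{\mathsf A}\newcommand{\mB}{\mathsf B}\newcommand{\mH}{\mathsf H}
\newcommand{\mM}{\mathsf M}\newcommand{\mP}{\mathsf P}\newcommand{\mS}{\mathsf S}
\newcommand{\ma}{\mathsf a}
\newcommand{\bF}{\mathbb F}\newcommand{\bG}{\mathbb G}\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}\newcommand{\bR}{\mathbb R}\newcommand{\bN}{\mathbb N}
\newcommand{\sF}{\mathscr F}\newcommand{\sG}{\mathscr G}\newcommand{\sK}{\mathscr K}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}
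\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}\newcommand{\oP}{\overline P}
\newcommand{\di}{\mathrm d}\newcommand{\dint}{\,\mathrm d}
\newcommand{\stab}{\Rightarrow_{\sG_T}}
\DeclareMathOperator{\Law}{Law}\DeclareMathOperator{\tr}{tr}

\title{Strong relaxed dynamics without residual equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Kotlov's characterization of strong relaxed dynamics: the state assignments that strict controls can jointly approximate, ground-stably in law, are the solution maps of one equation driven by a cylindrical Brownian motion. No assumption is added.

For step controls, the strict and relaxed states solve the same finite-dimensional equation with different integrators. An exponential identity shows that the integrators converge, and an Euler scheme carries this convergence to the states. Any additional randomness in the control is simulated from a direction of the noise that the equation does not use. Residual equations, martingale problems, and compactness arguments for the states are not needed. We also derive the companion result for ordinary relaxed controls from the Hahn--Banach--Kantorovich theorem.
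\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on a stochastic basis $(\Omega,\sG_T,\bG,P)$, called the \emph{ground basis}, and let $\mA$ be a Polish space of at least two actions. Given a \emph{system} $\mS=(m,x_0,b,\sigma)$, a predictable $\mA$-valued \emph{strict control} $u$ steers the state $X=X^{u;\mS}$ by
\begin{equation}\label{eq:strict}
X_t=x_0+\int_0^t b(s,X_s,u_s)\dint s+\int_0^t\sigma(s,X_s,u_s)\dint W_s .
\end{equation}
When $u$ oscillates rapidly, the limiting state can carry more noise than $W$. Kotlov~\cite{Kotlov} describes this by a single equation. Its input is a \emph{parametrized relaxed control} $\pi_t(r)\in\mA$, depending on a label $r\in[0,1]$, and its noise is a cylindrical Brownian motion $\mB$ in $\mH:=L^2([0,1];\bR^d)$. The state $X=X^{\pi;\mS}$ solves
\begin{equation}\label{eq:cyl}
X_t=x_0+\int_0^t\!\!\int_0^1 b(s,X_s,\pi_s(r))\dint r\dint s+\int_0^t\Sigma(s,X_s,\pi_s)\dint\mB_s,
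\end{equation}
where $\Sigma(s,x,\phi)h:=\int_0^1\sigma(s,x,\phi(r))h(r)\dint r$. Split $\mH=\bR^d\oplus\mH_0$ into constant and centered functions. We call $\mB$ a \emph{driver} if $\mB(c)=c^\top W$ for $c\in\bR^d$ and $\mB|_{\mH_0}$ is independent of $\sG_T$.

\subsection{Main results}
We give shorter proofs of the three main results of~\cite{Kotlov}. The first two form the characterization of \eqref{eq:cyl}.

\begin{enumerate}[(i)]
\item \emph{Any finite family of solutions of \eqref{eq:cyl}, together with the joint Young measure of its controls, is a $\sG_T$-stable limit of solutions of \eqref{eq:strict}. The strict controls can be taken elementary, along any labeling scheme and any time grids of vanishing mesh} (Theorem~\ref{thm:approx}; \cite[Theorem~4.5]{Kotlov}).
\item \emph{An assignment $(\pi,\mS)\mapsto Y^{\pi;\mS}$ whose pairs can be jointly approximated is the solution map of \eqref{eq:cyl} for a unique driver, and $\bG$ is immersed in the ambient filtration} (Theorem~\ref{thm:converse}; \cite[Theorem~4.11]{Kotlov}).
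\item \emph{Under separability and finite-family approximation, an assignment indexed by ordinary relaxed controls also has the form \eqref{eq:cyl}, for suitable parametrizations of the controls} (Theorem~\ref{thm:ordinary}; \cite[Theorem~5.15 and Corollary~5.16]{Kotlov}).
\end{enumerate}

\subsection{Key observation}
Suppose that $\pi_t$ is constant on each interval $I$ of a finite partition $\fp$ of $[0,1]$. Then \eqref{eq:cyl} reads
\begin{equation}\label{eq:common}
\di X_t=\sum_{I\in\fp}\Big(b(t,X_t,\pi_t(I))\dint A^I_t+\sigma(t,X_t,\pi_t(I))\dint Z^I_t\Big),
\end{equation}
where $A^I_t=|I|t$ and $Z^I$ is the part of $\mB$ carried by $I$. For a label process $\vartheta$, the strict equation with $u_t=\pi_t(\vartheta_t)$ is again \eqref{eq:common}, now with $A^I=\int1_I(\vartheta)\dint t$ and $Z^I=\int1_I(\vartheta)\dint W$. Thus one Euler scheme approximates both states, and only the integrators have to be compared.

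There remains the difficulty that $\pi$ may use information which a strict control cannot observe. Halve one interval of $\fp$. The difference of the noises on the two halves is independent of $\sG_T$ and of all the integrators in \eqref{eq:common}, and it has an observable strict counterpart. It can therefore supply the missing randomness without changing the law of the state.

\subsection{Relation to existing work}
Relaxed controlled diffusions are classically formulated through martingale problems~\cite{EHJ} or martingale measures~\cite{EM}; see \cite{Meleard,ET,DPT} for their approximation by strict controls. The proof of (i) in~\cite{Kotlov} passes through a residual equation, whose coefficient is a square root of the covariance not explained by $W$. It changes this square root on Wiener extensions and uses the Araki--Yamagami inequality for stability. It then identifies subsequential limits of the states by a martingale limit theorem, the Lusin--Suslin theorem, and uniqueness in law. None of these steps occurs here. In (ii) we pass directly to the limit in martingale identities and in sums of squares. In (iii), one Hahn--Banach extension replaces the joint limits on auxiliary spaces and the compactness arguments for kernels.

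We use no result of~\cite{Kotlov}, but we keep several of its devices. These are stacking, threshold rules rounded to the grid, the lexicographic quantile construction, probe systems, and controls that encode an event. The passage from a countable class of controls to the whole class in (iii), and the completion of the noise, also follow its plan.

Moving the labels from the integrand to the integrator is an idea of Bender and Thuan~\cite{BT}. The simulation of weak controls by adapted ones is studied in \cite{CDL,BL}. Our spare label direction is a variant of the method of~\cite{DPT}, which sets aside an initial time segment of the noise. Lemmas~\ref{lem:noise}, \ref{lem:euler}, \ref{lem:young} and~\ref{lem:bracket} are simple versions of results of Jacod~\cite{Jacod}, Kurtz and Protter~\cite{KP}, Jacod and M\'emin~\cite{JM}, and \cite[Section~VI.6]{JS}, respectively. We prove all four.

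\subsection{Structure of paper}
Section~\ref{sec:2} fixes the setting and proves the exponential identity. Sections~\ref{sec:3}, \ref{sec:4} and~\ref{sec:5} prove (i), (ii) and (iii), in this order.

\subsection{Notation and conventions}
Filtrations live on $[0,T]$ and satisfy the usual conditions. Ground objects keep their names on filtered extensions. We write $\bG\hookrightarrow\bF$ (\emph{immersion}) if $\bG\subset\bF$ and all $\bG$-martingales are $\bF$-martingales. Put $\oP:=P\otimes\di t$, and let $\epsilon_1,\dots,\epsilon_d$ be the unit vectors of $\bR^d$. Paths carry the uniform norm. We write $\lfloor t\rfloor_k$ for the left endpoint of the cell $(s,s']$ containing $t$ in the $k$th dyadic partition of $[0,T]$. For a local $\bG$-martingale $N$, the Kunita--Watanabe inequality gives a predictable $\bR^d$-valued $\kappa^N$ with
\[
\di[W,N]_t=\kappa^N_t\dint t,
\]
and $\kappa^N\in L^2(\oP)$ if $N$ is bounded.

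\section{Controls, drivers, and stable limits}\label{sec:2}

Throughout, $(\Omega,\sF_T,\bF,P)$ is a filtered extension of the ground basis. The filtrations $\bK^n$, $n\ge1$, may each live on another extension, and satisfy $\bG\hookrightarrow\bK^n$.

\subsection{Ground setting}
Fix a complete metric $d_\mA$ on $\mA$ and distinct points $\ma_0,\ma_1$, and write $|a|:=d_\mA(a,\ma_0)$.

\begin{definition}
The class $\cS$ of \emph{systems} consists of all $(m,x_0,b,\sigma)$ such that $x_0\in L^1(\sG_0;\bR^m)$ and $(b,\sigma):[0,T]\times\bR^m\times\mA\to\bR^m\times\bR^{m\times d}$ is Borel, Lipschitz in $(x,a)$ uniformly in $t$, and bounded on $[0,T]\times\{(0,\ma_0)\}$.
\end{definition}

Fix $p\in[1,\infty)$ and $q\in[2,\infty)$. Let $\cR^{p,q}$ be the set of $\mA$-valued $\pi_t(\omega,r)$, measurable for the product of the $\bF$-predictable and Borel $\sigma$-algebras, with
\[
E\Big[\Big(\int_0^T\!\!\int_0^1|\pi_t(r)|^q\dint r\dint t\Big)^{p/q}\Big]<\infty,
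\]
and put $\cR:=\cR^{1,2}$. The analogous $(1,2)$-moment condition defines the set $\cU(\bK^n)$ of $\bK^n$-predictable strict controls, and the set $\cQ$ of \emph{relaxed controls}, that is, of $\bF$-predictable probability kernels $\rho_t(\di a)$. Controls that agree almost everywhere are identified. The associated Young measures are
\begin{gather*}
\eta^u:=\di t\,\delta_{u_t}(\di a),\qquad \eta^\rho:=\di t\,\rho_t(\di a),\qquad \eta^\pi:=\di t\,((\pi_t)_\#\di r)(\di a),\\
\nu^{u,\vartheta}:=\di t\,\delta_{\vartheta_t}(\di r)\,\delta_{u_t}(\di a),\qquad \nu^\pi:=\di t\dint r\,\delta_{\pi_t(r)}(\di a).
\end{gather*}
We denote by $\cY_q(E)$ the Polish space of measures on $[0,T]\times E$ with time marginal $\di t$ and finite $q$th moment, under the Wasserstein distance $\cW_q$.

Systems $\mS^1,\dots,\mS^\ell$ can be \emph{stacked} into one system on $\mA^\ell$, whose $i$th block uses the $i$th action. A family of $\ell$ strict or parametrized controls is then a single $\mA^\ell$-valued control, and its Young measures are understood in this sense. Using the same action in all blocks gives the \emph{direct sum} $\mS^1\oplus\dots\oplus\mS^\ell\in\cS$.

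Let $Q$ be a predictable process of orthogonal projections of $\mH$. A \emph{cylindrical martingale with covariance density $Q$} is a linear map $\mM$ from $\mH$ to the continuous square-integrable $\bF$-martingales null at zero, with $\di[\mM(h),\mM(h')]=\langle Qh,h'\rangle\dint t$. Cylindrical Brownian motion is the case $Q=\mathrm{Id}$. For predictable $\mH$-valued $w$ with $\int_0^T\|w\|^2\dint t<\infty$, we write $\mM(w):=\int\langle w,\di\mM\rangle$; the bracket formula persists. Equations \eqref{eq:strict} and \eqref{eq:cyl} have strong solutions by Picard iteration. Uniqueness and stability come from the following standard estimate.

\begin{lemma}\label{lem:gronwall}
Let $\Theta=\int_0^\cdot\alpha_s\dint s+M$, where $M$ is a continuous local martingale null at zero and $\di\tr[M]=\gamma\dint t$. Suppose that $|\alpha_t|^2+\gamma_t\le C(\sup_{s\le t}|\Theta_s|^2+e_t)$ for a progressive $e\ge0$ with $\int_0^Te_t\dint t<\infty$. Then, for some $C'=C'(C,T)$ and all $\delta>0$,
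\[
E\|\Theta\|_\infty^2\le C'E\int_0^Te_t\dint t,\qquad
E[\|\Theta\|_\infty^2\wedge1]\le C'\delta+P\Big[\int_0^Te_t\dint t\ge\delta\Big].
\]
\end{lemma}

\begin{proof}
After localization, the Doob and Gr\"onwall inequalities give $E\sup_{t\le\tau}|\Theta_t|^2\le C'E\int_0^\tau e_t\dint t$ for every stopping time $\tau\le T$. Take $\tau=T$ for the first bound. For the second, stop when $\int e\dint t$ reaches $\delta$.
\end{proof}

\subsection{Stable convergence}
For Polish-valued variables on extensions of the ground space, $\Xi^n\stab\Xi$ means that $E[\xi f(\Xi^n)]\to E[\xi f(\Xi)]$ for all $\xi\in L^\infty(\sG_T)$ and bounded continuous $f$. This is convergence in law under each probability $\xi\cdot P$ with bounded ground density. The continuous mapping theorem applies. One may also adjoin ground variables, and variables that converge in probability to constants; see \cite[Section~VIII.5c]{JS}.

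\begin{lemma}\label{lem:stable}\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $\Xi^{k,n}\stab\Xi^k$ for each $k$ and $\Xi^k\stab\Xi$, then $\Xi^{k_n,n}\stab\Xi$ for some sequence $(k_n)$.
\item Let $\Xi^n\stab\Xi^\infty$, and let $Y^n$ be Polish-valued and defined on the same space as $\Xi^n$. If there are continuous maps $\Phi_k$ with $\lim_k\sup_{n\le\infty}E[\operatorname{dist}(Y^n,\Phi_k(\Xi^n))\wedge1]=0$, then $(\Xi^n,Y^n)\stab(\Xi^\infty,Y^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable convergence-determining family of bounded continuous functions $f$. Stable convergence is weak $L^2$-convergence of $E[f(\cdot)\mid\sG_T]$ for each such $f$. The countably many conditional expectations arising in (i) span a separable Hilbert space, whose balls are weakly metrizable. Hence (i) is the diagonal argument in a metric space. For (ii), test against bounded Lipschitz functions, and let $n\to\infty$ and then $k\to\infty$.
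\end{proof}

\subsection{An exponential identity}
Let $M$ be a real continuous local martingale, null at zero, with $[M]_T$ bounded, and let $N$ be a bounded martingale in the same filtration. Then $\cE:=\exp(\mathrm iM+\frac12[M])$ is a bounded martingale, and $\di[\cE,N]=\mathrm i\cE\dint[M,N]$. Therefore
\begin{equation}\label{eq:exp}
E[N_T\cE_T]-E[N_T]=\mathrm i\,E\int_0^T\cE_t\dint[M,N]_t=\mathrm i\,E\big[\cE_T\,[M,N]_T\big].
\end{equation}
The last equality holds because $\cE$ is the optional projection of $\cE_T$, and $[M,N]$ is adapted and of integrable variation.

\begin{lemma}\label{lem:indep}
Let $\bG\hookrightarrow\bF$, and let $\mB$ be a cylindrical $\bF$-Brownian motion. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\mB|_{\mH_0}$ is independent of $\sG_T$;
\item $[\mB(h),N]\equiv0$ for all $h\in\mH_0$ and all bounded $\bG$-martingales $N$;
\item for each $s$, the increments of $\mB|_{\mH_0}$ after $s$ are independent of $\sF_s\vee\sG_T$.
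\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Conditioning on $\sG_T$ shows that the sum of products of increments of $\mB(h)$ and $N$, along a partition of mesh $\delta$, has second moment at most $\delta\|h\|^2E[N_T^2]$. This gives (ii).

Assume (ii). A finite linear combination of the increments in (iii) is $M_T$, where $M=\mB(w)$ for a deterministic $\mH_0$-valued step function $w$ vanishing on $[0,s]$. For $F\in\sF_s$ and $\xi\in L^\infty(\sG_T)$, the martingale $N_t:=E[1_F\xi\mid\sF_t]$ equals $1_FE[\xi\mid\sG_t]$ for $t\ge s$. So $[M,N]\equiv0$, and \eqref{eq:exp} gives $E[1_F\xi e^{\mathrm iM_T}]=E[1_F\xi]\,e^{-[M]_T/2}$. This proves (iii), which contains (i).
\end{proof}

\section{Strict approximation}\label{sec:3}

In this section $\bG\hookrightarrow\bF$ and $\mB$ is a driver. We treat in turn the integrators, the states, and the controls in \eqref{eq:common}.

\subsection{Labeling schemes and their integrators}

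\begin{definition}
A sequence $(\bK^n,\vartheta^n)$, with $\vartheta^n$ a $\bK^n$-predictable $[0,1]$-valued process, is a \emph{labeling scheme} if $\di t\,\delta_{\vartheta^n_t}(\di r)\to\di t\dint r$ narrowly in probability.
\end{definition}

For example, $\vartheta^n_t$ may be the fractional part of $nt/T$. By the portmanteau theorem along almost surely convergent subsequences, every bounded Borel $g$ that is continuous $\di t\dint r$-a.e.\ satisfies
\begin{equation}\label{eq:label}
\int_0^Tg(t,\vartheta^n_t)\dint t\longrightarrow\int_0^T\!\!\int_0^1g(t,r)\dint r\dint t\quad\text{in }L^1(P).
\end{equation}
Let $\fp$ be a finite partition of $[0,1]$ into intervals of positive length. For $I\in\fp$, set
\[
A^{n,I}_t:=\int_0^t1_I(\vartheta^n_s)\dint s,\quad Z^{n,I}_t:=\int_0^t1_I(\vartheta^n_s)\dint W_s,\quad
A^I_t:=|I|t,\quad Z^I:=(\mB(1_I\epsilon_i))_{i\le d}.
\]
Collect these over $I\in\fp$ into $V^{n,\fp}=(A^{n,\fp},Z^{n,\fp})$ and $V^\fp=(A^\fp,Z^\fp)$.

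\begin{lemma}\label{lem:noise}
For every labeling scheme, $V^{n,\fp}\stab V^\fp$.
\end{lemma}

\begin{proof}
The $A^{n,I}$ are $1$-Lipschitz, so they converge uniformly in probability by \eqref{eq:label}. Since $W$ is a ground variable, it remains to show that $\widetilde Z^n:=(Z^{n,I}-|I|W)_I$ converges stably to $\widetilde Z:=(Z^I-|I|W)_I$. The latter is Gaussian and independent of $\sG_T$. The $\widetilde Z^n$ are tight by Kolmogorov's criterion, as their integrands are bounded.

A finite linear combination of values of $\widetilde Z^n$ is the terminal value of $M^n:=\int g(t,\vartheta^n_t)^\top\dint W_t$, where $g$ is a step function with $\int_0^1g(t,r)\dint r=0$. The same combination of values of $\widetilde Z$ has variance $v:=\iint|g|^2$, and $[M^n]_T\to v$ boundedly in probability. Let $\xi\in L^\infty(\sG_T)$ and $N_t:=E[\xi\mid\sG_t]$, which is a $\bK^n$-martingale. Then
\[
[M^n,N]_T=\int_0^Tg(t,\vartheta^n_t)^\top\kappa^N_t\dint t\longrightarrow0\quad\text{in }L^1(P).
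\]
Indeed, \eqref{eq:label} gives this when $\kappa^N$ is replaced by $\xi'1_{[0,s]}$ with $\xi'\in L^\infty(\sG_T;\bR^d)$, and these functions span a dense subspace of $L^1(\oP;\bR^d)$ over the ground space. Now \eqref{eq:exp} yields $E[\xi e^{\mathrm iM^n_T}]\to E[\xi]e^{-v/2}$, as required.
\end{proof}

\subsection{A common Euler scheme}
Fix a finite set $D$, a $\sG_0$-measurable $x_0$, and a Borel matrix-valued function $\Gamma$ on $[0,T]\times\bR^m\times D$ that is uniformly Lipschitz in $x$ and bounded at $x=0$. For each $n\in\bN\cup\{\infty\}$, suppose that a filtered extension carries the following data:
\begin{itemize}
\item a continuous adapted $V^n$, null at zero, each coordinate of which is either $1$-Lipschitz or a martingale with $1$-Lipschitz bracket;
\item deterministic times $0=t^n_0\le\dots\le t^n_J=T$, and a $D^J$-valued $\varphi^n=(\varphi^n_j)_{0\le j<J}$ with $\varphi^n_j$ measurable at time $t^n_j$.
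\end{itemize}
Let $X^n$ start at $x_0$ and solve $\di X^n_t=\Gamma(t,X^n_t,\varphi^n_j)\dint V^n_t$ on each $(t^n_j,t^n_{j+1}]$.

\begin{lemma}\label{lem:euler}
If $t^n_j\to t^\infty_j$ for all $j$ and $(\varphi^n,V^n)\stab(\varphi^\infty,V^\infty)$, then $(\varphi^n,X^n)\stab(\varphi^\infty,X^\infty)$.
\end{lemma}

\begin{proof}
Let $\Gamma^k$ be obtained by averaging $\Gamma$ in time over each cell of the $k$th dyadic partition. It has the same Lipschitz bound. Set $X^{n,k}_0:=x_0$ and, for $t$ in a cell $(s,s']$,
\[
X^{n,k}_t:=X^{n,k}_s+\sum_{j<J}\Gamma^k(s',X^{n,k}_s,\varphi^n_j)\big(V^n_{(t^n_{j+1}\vee s)\wedge t}-V^n_{(t^n_j\vee s)\wedge t}\big).
\]
Then $X^{n,k}$ is a continuous function of $(x_0,(t^n_j)_j,\varphi^n,V^n)$, and this function does not depend on $n$. By Lemma~\ref{lem:stable}(ii), it suffices to show that $\|X^n-X^{n,k}\|_\infty\to0$ in probability as $k\to\infty$, uniformly in $n\le\infty$. Lemma~\ref{lem:gronwall} applies to $X^n-X^{n,k}$, with a constant independent of $n,k$ and with
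\[
e_t=|X^n_t-X^n_{\lfloor t\rfloor_k}|^2+\max_{\phi\in D}|\Gamma-\Gamma^k|^2(t,X^n_t,\phi).
\]
So we need $\int_0^Te_t\dint t\to0$ in the same sense.

Let $G:=\{|x_0|\le R\}$. Lemma~\ref{lem:gronwall}, applied to $1_G(X^n-x_0)$, bounds $E[1_G\|X^n\|_\infty^2]$ uniformly in $n$. The equation then gives $E[1_G|X^n_t-X^n_s|^2]\le C_R|t-s|$. As $R$ is arbitrary, this settles the first term of $e$, and shows that the $\|X^n\|_\infty$ are bounded in probability. For the second term, $\Gamma^k(\cdot,x,\phi)\to\Gamma(\cdot,x,\phi)$ in $L^2[0,T]$ for each $(x,\phi)$. Taking finite nets and using the Lipschitz bound, we obtain $\int_0^T\sup_{|x|\le R,\,\phi\in D}|\Gamma-\Gamma^k|^2(t,x,\phi)\dint t\to0$ for every $R$.
\end{proof}

\subsection{Randomization from a spare direction}
Put $\sZ^\fp_t:=\sG_t\vee\sigma(Z^\fp_s:s\le t)$. Let $\fp'$ be obtained from $\fp$ by cutting one interval into halves $I',I''$.

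\begin{lemma}\label{lem:spare}
Let $0=t_0<\dots<t_J=T$. Let $\varphi=(\varphi_j)_{j<J}$ take finitely many values, with $\varphi_0$ deterministic and $\varphi_j$ $\sF_{t_j}$-measurable. There is $\psi=(\psi_j)_{j<J}$, with $\psi_j$ $\sZ^{\fp'}_{t_j}$-measurable, such that
\[
\Law(\psi,V^\fp\mid\sG_T)=\Law(\varphi,V^\fp\mid\sG_T).
\]
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be as in the proof of Lemma~\ref{lem:noise}. Take $\xi\in L^\infty(\sG_T)$, a bounded function $\zeta$ of $\widetilde Z_{\cdot\wedge t}$, and a bounded function $\zeta'$ of the increments of $\widetilde Z$ after $t$. Lemma~\ref{lem:indep}(iii) and immersion give $E[\xi\zeta\zeta'\mid\sF_t]=E[\xi\mid\sG_t]\,\zeta\,E[\zeta']$, which is $\sZ^\fp_t$-measurable. These products generate $\sZ^\fp_T$, so $\sF_t$ and $\sZ^\fp_T$ are conditionally independent given $\sZ^\fp_t$. Consequently, for each word $w=(\phi_0,\dots,\phi_j)$,
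\[
p_w:=P[(\varphi_0,\dots,\varphi_j)=w\mid\sZ^\fp_T]
\]
has a $\sZ^\fp_{t_j}$-measurable version.

The function $h:=(1_{I'}-1_{I''})\epsilon_1\in\mH_0$ is orthogonal to every $1_I\epsilon_i$ with $I\in\fp$. Hence $\mB(h)$, $\widetilde Z$ and $\sG_T$ are mutually independent. Applying to $\mB_{t_1}(h)$ its distribution function gives a uniform variable $U$ that is $\sZ^{\fp'}_{t_1}$-measurable and independent of $\sZ^\fp_T$.

Assign $[0,1)$ to the word $(\varphi_0)$. Recursively, cut the interval of $w$ into consecutive intervals of lengths $p_{w\phi}$, with the letters $\phi$ in a fixed order. Let $\psi$ be the word of length $J$ whose interval contains $U$. Then $P[\psi=w\mid\sZ^\fp_T]=p_w$, which gives the identity of laws. Moreover, $\psi_0=\varphi_0$, and $\psi_j$ is determined by $U$ and the $p_w$ for words of length at most $j+1$.
\end{proof}

\subsection{The approximation theorem}
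A \emph{$\fp$-profile} is a map $[0,1]\to\mA$ that is constant on each $I\in\fp$. Let $\Delta$ be a finite partition of $[0,T]$. As in \cite{Kotlov}, call $u$ an \emph{elementary label control} on $\Delta$ relative to $\vartheta^n$ if $u_0=\ma_0$ and the following holds for some $\fp$. On each cell $(s,s']$ we have $u_t=\chi_s(\vartheta^n_t)$, where the $\fp$-profile $\chi_s$ is a finitely valued Borel function of $(Z^{n,\fp}_v)_{v\in\Delta,\,v\le s}$ and of the indicators of finitely many events in $\sG_s$. Such a control is $\bK^n$-predictable and takes finitely many values.

\begin{theorem}\label{thm:approx}
Let $(\bK^n,\vartheta^n)$ be a labeling scheme, and let $\Delta_n$ be finite partitions of $[0,T]$ with mesh tending to zero. Given $\Pi=(\pi^i)_{i\le\ell}\subset\cR^{p,q}$ and $(\mS^i)_{i\le\ell}\subset\cS$, there are families $U^n=(u^{n,i})_{i\le\ell}$ of elementary label controls on $\Delta_n$ relative to $\vartheta^n$ with
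\[
\big(\nu^{U^n,\vartheta^n},(X^{u^{n,i};\mS^i})_{i\le\ell}\big)\stab\big(\nu^\Pi,(X^{\pi^i;\mS^i})_{i\le\ell}\big),
\]
the Young measures being taken in $\cY_q([0,1]\times\mA^\ell)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to step controls.} Components of elementary label controls are elementary. By stacking, we may therefore consider one control $\pi$ and one system.

Choose a dense sequence in $\mA$ that starts with $\ma_0$, and replace $\pi_t(r)$ by the nearest of its first $k$ terms. The error tends to zero and is dominated by $|\pi_t(r)|$. Next approximate the finitely many level sets, in $\oP\otimes\di r$-measure, by finite unions of boxes $F\times(s,t]\times I$, where $s>0$, $F\in\sF_s$, and $I$ is a dyadic interval. Resolve overlaps in a fixed order, and use $\ma_0$ outside the boxes. This produces $\pi^k$ with $\iint d_\mA(\pi^k,\pi)^q\dint r\dint t\to0$ in probability. That integral bounds $\cW_q(\nu^{\pi^k},\nu^\pi)^q$. Also, Lemma~\ref{lem:gronwall} with $e_t=\int_0^1d_\mA(\pi^k_t,\pi_t)^2\dint r$ gives $\|X^{\pi^k}-X^\pi\|_\infty\to0$ in probability.

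By Lemma~\ref{lem:stable}(i), it is enough to treat each $\pi^k$. Thus assume that $\pi_t=\varphi_j$ on $(t_j,t_{j+1}]$, where $0=t_0<\dots<t_J=T$, $\varphi_0\equiv\ma_0$, and $\varphi_j$ is $\sF_{t_j}$-measurable with values in a finite set $D$ of $\fp$-profiles.

\emph{Step 2. Selection of profiles.} Take $\psi$ from Lemma~\ref{lem:spare}. Consider the algebra generated by $\sG_{t_j}$ and the events $\{\zeta\le c\}$, where $c\in\bR$ and $\zeta$ is a coordinate of $Z^{\fp'}_s$ with $0<s\le t_j$. It generates $\sZ^{\fp'}_{t_j}$. So there are $D^J$-valued $\psi^k$ with $P[\psi^k\ne\psi]\to0$ such that, for each $j$, the level sets of $\psi^k_j$ lie in this algebra.

Let $s^n$ denote the first point of $\Delta_n$ at or after $s$. Define $\psi^{k,n}$ by the same finite rule as $\psi^k$, reading $Z^{n,\fp'}_{s^n}$ in place of each $Z^{\fp'}_s$. The variables $\zeta$ have no atoms, and the $\fp$-integrators are sums of $\fp'$-integrators. Hence Lemma~\ref{lem:noise} for $\fp'$ and the continuous mapping theorem give $(\psi^{k,n},V^{n,\fp})\stab(\psi^k,V^\fp)$. As $k\to\infty$, the right side tends in probability to $(\psi,V^\fp)$. By Lemmas~\ref{lem:stable}(i) and~\ref{lem:spare}, some $\varphi^n:=\psi^{k_n,n}$ satisfies
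\[
(\varphi^n,V^{n,\fp})\stab(\varphi,V^\fp).
\]

\emph{Step 3. Execution.} Round $t_j$ up to $t^n_j\in\Delta_n$. Set $u^n_0:=\ma_0$ and $u^n_t:=\varphi^n_j(\vartheta^n_t)$ on $(t^n_j,t^n_{j+1}]$. This is an elementary label control on $\Delta_n$, for the partition $\fp'$. The states $X^{u^n}$ and $X^\pi$ solve \eqref{eq:common} with data $(\varphi^n,V^{n,\fp})$ and $(\varphi,V^\fp)$, respectively. Lemma~\ref{lem:euler} gives $(\varphi^n,X^{u^n})\stab(\varphi,X^\pi)$.

For deterministic $\phi\in D^J$, let $\nu^{n,\phi}$ and $\nu^\phi$ be the measures $\nu^{u^n,\vartheta^n}$ and $\nu^\pi$ formed with $\phi$ in place of $\varphi^n$ and $\varphi$. By \eqref{eq:label} and $t^n_j\to t_j$, we have $\nu^{n,\phi}\to\nu^\phi$ narrowly in probability. These measures live on one compact set, so the convergence holds in $\cW_q$. As $D^J$ is finite, $\cW_q(\nu^{u^n,\vartheta^n},\nu^{\varphi^n})\to0$ in probability. Since $\nu^\varphi=\nu^\pi$, the theorem follows.
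\end{proof}

\section{Representation from pairwise approximation}\label{sec:4}

The extension $\bF$ is now arbitrary. The limiting states are already defined on it, so we only have to check their martingale properties and compute their brackets.

\subsection{Martingale characteristics}
Fix a system, $\rho\in\cQ$, and a continuous $\bF$-adapted process $Y$. Given $u^n\in\cU(\bK^n)$, put
\begin{equation}\label{eq:L}
L_t:=Y_t-x_0-\int_0^t\!\!\int_\mA b(s,Y_s,a)\,\rho_s(\di a)\dint s,\qquad L^n_t:=\int_0^t\sigma(s,X^{u^n}_s,u^n_s)\dint W_s.
\end{equation}

\begin{lemma}\label{lem:young}
For $g=b$ and $g=\sigma\sigma^\top$, the path $t\mapsto\int_{[0,t]\times\mA}g(s,x_s,a)\,\mu(\di s,\di a)$ depends continuously on $(\mu,x)\in\cY_2(\mA)\times C([0,T];\bR^m)$.
\end{lemma}

\begin{proof}
Let $(\mu_n,x^n)\to(\mu,x)$. Skorokhod's representation gives $(s_n,a_n)\to(s,a)$ a.s., with laws $\mu_n/T$ and $\mu/T$, and the $|a_n|^2$ are uniformly integrable. For bounded Borel $f$ we have $f(s_n)\to f(s)$ in $L^1$: approximate $f$ by continuous functions in $L^1[0,T]$, and use that $s_n$ and $s$ are uniform. Thus $(b,\sigma)(s_n,y)\to(b,\sigma)(s,y)$ in probability for each finitely valued random $y\in\bR^m\times\mA$. The Lipschitz bound extends this to $y=(x_s,a)$, and then shows that $G_n:=g(s_n,x^n_{s_n},a_n)$ tends to $G:=g(s,x_s,a)$ in probability. By quadratic growth, it does so in $L^1$. Finally,
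\[
\big|E[G_n1_{s_n\le t}]-E[G1_{s\le t}]\big|\le E|G_n-G|+E\big[|G|;\,|s-t|\le|s-s_n|\big]\longrightarrow0
\]
uniformly in $t$.
\end{proof}

\begin{lemma}\label{lem:bracket}
Let $M^n$, $n\le\infty$, be continuous vector local martingales null at zero. If $(\Xi^n,M^n)\stab(\Xi^\infty,M^\infty)$, then this convergence holds jointly with that of $[M^n]_t$ to $[M^\infty]_t$ at any finitely many times $t$.
\end{lemma}

\begin{proof}
For a real continuous local martingale $M$ null at zero, let $S_k(M)$ be the sum of the squared increments of $M_{\cdot\wedge t}$ on the $k$th dyadic partition. Then $S_k(M)-[M]_t=2\int_0^t(M_s-M_{\lfloor s\rfloor_k})\dint M_s$. Stopping when $|M|$ reaches $R$, and truncating the integrand at $\varepsilon$, gives
\[
E\big[|S_k(M)-[M]_t|\wedge1\big]\le2\varepsilon R+P[\|M\|_\infty\ge R]+P\big[\sup\nolimits_s|M_s-M_{\lfloor s\rfloor_k}|>\varepsilon\big].
\]
So the left side tends to zero uniformly over a tight family. Since $S_k$ is continuous, polarization and Lemma~\ref{lem:stable}(ii) finish the proof.
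\end{proof}

Suppose that $(\eta^{u^n},X^{u^n})\stab(\eta^\rho,Y)$; from here on, Young measures are taken in $\cY_2$. Lemma~\ref{lem:young} gives the joint limit of $(L^n,[L^n])$, and in particular $L_0=0$. If $L$ is a local martingale, comparison with Lemma~\ref{lem:bracket} yields
\begin{equation}\label{eq:bracket}
\di[L]_t=\int_\mA\sigma\sigma^\top(t,Y_t,a)\,\rho_t(\di a)\dint t.
\end{equation}

To obtain the martingale property in all of $\bF$, we use the second control of a pair. For $s<T$ and $F\in\sF_s$, let $v^{F,s}$ equal $\ma_1$ on $F\times(s,T]$ and $\ma_0$ elsewhere. Put $g_0(a):=1\wedge(|a|/|\ma_1|)$. For bounded Lipschitz $f:\mA\to\bR^d$, let $\mP^f:=(1,0,0,f^\top)$ be the \emph{probe system}, with strict state $\int f(u)^\top\dint W$.

\begin{proposition}\label{prop:mart}
Suppose that for all $s<T$ and $F\in\sF_s$ there are $u^n,v^n\in\cU(\bK^n)$ with $(\eta^{u^n},\eta^{v^n},X^{u^n})\stab(\eta^\rho,\eta^{v^{F,s}},Y)$. Then $\bG\hookrightarrow\bF$, and $L$ is a continuous local $\bF$-martingale. If the system is $\mP^f$, then for every local $\bG$-martingale $N$,
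\begin{equation}\label{eq:ground}
\di[Y,N]_t=\rho_t(f)^\top\kappa^N_t\dint t.
\end{equation}
\end{proposition}

\begin{proof}
Fix $s<s'\le t$ and $F\in\sF_s$. The average $\zeta^n\in[0,1]$ of $g_0(v^n)$ over $[s,s']$ is $\sK^n_{s'}$-measurable. By Lemma~\ref{lem:young}, $(\zeta^n,\eta^{u^n},L^n)\stab(1_F,\eta^\rho,L)$. We exhibit three choices of $\bK^n$-martingales $M^n$ for which
\begin{equation}\label{eq:test}
0=E[\zeta^n(M^n_t-M^n_{s'})]\longrightarrow E[1_F(M_t-M_{s'})].
\end{equation}
Each limit $M$ is c\`adl\`ag and adapted, has integrable supremum, and does not depend on $F$ or $s$. Letting $s'\downarrow s$ then shows that it is an $\bF$-martingale.

First take $M^n=M$ to be a bounded $\bG$-martingale. This gives immersion.

Next let $\tau_R(x):=\inf\{t:|x_t|\ge R\}\wedge T$. Since $R\mapsto\tau_R(L)$ is monotone, Lebesgue-almost every $R$ is almost surely one of its continuity points. Fix such an $R>0$. We have $\tau_{R-\varepsilon}(x)\le\tau_R(x')\le\tau_{R+\varepsilon}(x)$ when $\|x-x'\|_\infty\le\varepsilon$, so stopping at $\tau_R$ is almost surely continuous at $L$. Thus \eqref{eq:test} holds for the stopped processes $L^n$ and $L$, which are bounded by $R$. Hence $L$ is a local martingale.

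Finally, for the system $\mP^f$ and bounded $N$, take
\[
M^n=L^nN-\int f(u^n)^\top\kappa^N\dint t,\qquad M=LN-\int\rho(f)^\top\kappa^N\dint t.
\]
The product terms in \eqref{eq:test} converge because the $\|L^n\|_\infty$ are bounded in $L^2$. The integral terms converge when $\kappa^N$ is replaced by a bounded ground variable times the indicator of a time interval, and hence in general by density in $L^1(\oP)$. As $L=Y$, this proves \eqref{eq:ground} for bounded $N$. For general $N$, localize its continuous part. The purely discontinuous part has pure-jump quadratic variation, and so contributes to neither side.
\end{proof}

\subsection{Recovery of the driver}

\begin{lemma}\label{lem:ident}
Let $\mM$ have covariance density $Q$. Let $\cV$ be a countable set of bounded predictable $\mH$-valued processes $v$ with $Qv=v$. Let $w$ be predictable, with $w_t(\omega)$ in the closure of $\{v_t(\omega):v\in\cV\}$ $\oP$-a.e. If a real continuous local martingale $K$, null at zero, satisfies $\di[K]=\|w\|^2\dint t$ and $\di[K,\mM(v)]=\langle w,v\rangle\dint t$ for $v\in\cV$, then $K=\mM(w)$.
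\end{lemma}

\begin{proof}
Both $K-\mM(v)$ and $\mM(w)-\mM(v)$ have bracket density $\|w-v\|^2$. So the bracket density of $K-\mM(w)$ is at most $4\inf_{v\in\cV}\|w-v\|^2=0$.
\end{proof}

\begin{definition}
A \emph{parametrized assignment} gives, for each $(\pi,\mS)\in\cR\times\cS$, a continuous $\bF$-adapted process $Y^{\pi;\mS}$ of the dimension of $\mS$. It has the \emph{pairwise approximation property} if any two inputs $(\pi,\mS),(\pi',\mS')$, possibly equal, admit $u^n,v^n\in\cU(\bK^n)$ with
\[
\big(\eta^{(u^n,v^n)},X^{u^n;\mS},X^{v^n;\mS'}\big)\stab\big(\eta^{(\pi,\pi')},Y^{\pi;\mS},Y^{\pi';\mS'}\big).
\]
\end{definition}

\begin{theorem}\label{thm:converse}
For a parametrized assignment, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the pairwise approximation property holds;
\item $\bG\hookrightarrow\bF$, and there is a driver $\mB$ on $\bF$ for which every $Y^{\pi;\mS}$ solves \eqref{eq:cyl}.
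\end{enumerate}
The driver is then unique. Moreover, the assignment satisfies the conclusion of Theorem~\ref{thm:approx}, agrees with \eqref{eq:strict} on strict controls, and respects direct sums.
\end{theorem}

\begin{proof}
Assume (ii). Theorem~\ref{thm:approx}, with $\vartheta^n_t$ the fractional part of $nt/T$, gives (i) upon forgetting the labels. The assertions on strict controls and direct sums follow from pathwise uniqueness. Now assume (i).

\emph{Step 1. Brackets.} Define $L^{\pi;\mS}$ by \eqref{eq:L} with $Y=Y^{\pi;\mS}$ and $\rho=\pi_\#\di r$. Pair $\pi$ with $v^{F,s}$, viewed as constant in $r$. Proposition~\ref{prop:mart} shows that $\bG\hookrightarrow\bF$ and that $L^{\pi;\mS}$ is a local $\bF$-martingale. For two arbitrary inputs, \eqref{eq:bracket} for the stacked system on $\mA^2$ then gives
\begin{equation}\label{eq:cross}
\di[L^{\pi;\mS},L^{\pi';\mS'}]_t=\int_0^1\sigma(t,Y^{\pi;\mS}_t,\pi_t(r))\,\sigma'(t,Y^{\pi';\mS'}_t,\pi'_t(r))^\top\dint r\dint t.
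\end{equation}

\emph{Step 2. The driver.} For an interval $I$, let $\pi^I$ equal $\ma_1$ on $I$ and $\ma_0$ elsewhere. Any driver as in (ii) must satisfy
\[
\mB(1_I\epsilon_i)=Y^{\pi^I;\mP^{g_0\epsilon_i}},
\]
which proves uniqueness. Take this as the definition, and extend it linearly to step functions. By \eqref{eq:cross} and \eqref{eq:ground},
\[
[\mB(h),\mB(h')]_t=t\langle h,h'\rangle,\qquad \di[\mB(h),N]_t=\langle h,\kappa^N_t\rangle\dint t,
\]
where $\kappa^N_t\in\bR^d\subset\mH$. The first identity shows that $\mB$ is well defined and extends by continuity to a cylindrical $\bF$-Brownian motion. The second extends to $\mH$ by the Kunita--Watanabe inequality. With $N=c^\top W$ it gives $[\mB(c)-c^\top W]\equiv0$. With $h\in\mH_0$ it gives condition (ii) of Lemma~\ref{lem:indep}. So $\mB$ is a driver.

\emph{Step 3. The equation.} Let $K$ be a coordinate of $L^{\pi;\mS}$, and let $w_t^\top$ be the corresponding row of $\sigma(t,Y^{\pi;\mS}_t,\pi_t(\cdot))$. By \eqref{eq:cross}, Lemma~\ref{lem:ident} applies with $\cV$ a countable dense set of step functions in $\mH$. Hence $K=\mB(w)$, which is \eqref{eq:cyl}.
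\end{proof}

\section{Ordinary relaxed controls}\label{sec:5}

Let $(\rho,\mS)\mapsto Y^{\rho;\mS}$ assign continuous $\bF$-adapted states on $\cQ\times\cS$, with $Y^{\rho;\mS\oplus\mS'}=(Y^{\rho;\mS},Y^{\rho;\mS'})$. A finite family $(\rho^i,\mS^i)_i$ is \emph{marginally approximable} if there are $u^{n,i}\in\cU(\bK^n)$ with
\[
\big(\eta^{u^{n,i}},X^{u^{n,i};\mS^i}\big)_i\stab\big(\eta^{\rho^i},Y^{\rho^i;\mS^i}\big)_i .
\]
Fix a nonempty class $\cC\subset\cQ$. Throughout this section, we assume that all pairs in $\cQ\times\cS$ and all finite families in $\cC\times\cS$ are marginally approximable. Let $\bH\subset\bF$ be generated by $\bG$ and the histories of $\eta^\rho$ and $Y^{\rho;\mS}$ for $(\rho,\mS)\in\cC\times\cS$.

Proposition~\ref{prop:mart} applies to every $Y^{\rho;\mS}$. In particular, $\bG\hookrightarrow\bF$, and \eqref{eq:bracket} for a direct sum gives
\begin{equation}\label{eq:same}
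\di[L^{\rho;\mS},L^{\rho;\mS'}]_t=\int_\mA\sigma(t,Y^{\rho;\mS}_t,a)\,\sigma'(t,Y^{\rho;\mS'}_t,a)^\top\rho_t(\di a)\dint t.
\end{equation}
For $\alpha=(\rho,f)$, with $\rho\in\cC$ and $f:\mA\to\bR^d$ bounded and Lipschitz, write $Y^\alpha:=Y^{\rho;\mP^f}$ and $f_\alpha(a):=f(a_\rho)$ for $a\in\mA^\cC$. By \eqref{eq:same} and the Kunita--Watanabe inequality, $[Y^\alpha,Y^{\alpha'}]$ has a bounded $\bH$-predictable density $G^{\alpha\alpha'}$. By \eqref{eq:same} and \eqref{eq:ground}, $Y^{(\rho,\epsilon_i)}=W^i$.

\subsection{Action couplings from positivity}
We use the Hahn--Banach--Kantorovich theorem \cite[Chapter~1]{AB}: if $\mathsf p$ is a sublinear map from a real vector space to a Dedekind complete vector lattice, then any linear map dominated by $\mathsf p$ on a subspace has a linear extension dominated by $\mathsf p$ everywhere. Our lattice is the space $L^\infty$ of $\oP$-classes of bounded $\bH$-predictable processes.

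Embed $\mA$ homeomorphically as a Borel subset of $[0,1]^\bN$ by $a\mapsto(1\wedge d_\mA(a,a_k))_k$, with $(a_k)$ dense, and let $\overline\mA$ be its compact closure. Polynomials in these coordinates are bounded and Lipschitz on $\mA$, and are dense in $C(\overline\mA)$.

\begin{proposition}\label{prop:coupling}
There are $\bH$-predictable probability kernels $\lambda^\cJ$ on $\mA^\cJ$, indexed by the countable sets $\cJ\subset\cC$, with the following properties $\oP$-a.e. They are consistent under projections, the $\rho$-marginal of $\lambda^\cJ$ is $\rho$, and $G^{\alpha\alpha'}=\lambda^\cJ(f_\alpha^\top f_{\alpha'})$ whenever the controls in $\alpha,\alpha'$ belong to $\cJ$.
\end{proposition}

\begin{proof}
\emph{Step 1. A positive operator.} Suppose that a finite sum $g=\sum_kc_kf_{\alpha_k}^\top f_{\alpha'_k}$ is nonnegative on $\mA^\cC$. To each of the distinct controls $\rho$ involved, attach the direct sum of its probes, and approximate this family by strict controls $u^{n,\rho}$. The corresponding combination of brackets of the strict states is $\int g((u^{n,\rho}_t)_\rho)\dint t$, which is nondecreasing. By Lemma~\ref{lem:bracket}, so is $\sum_kc_k[Y^{\alpha_k},Y^{\alpha'_k}]$. Thus $\sum_kc_kG^{\alpha_k\alpha'_k}\ge0$.

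Applying this to $\pm g$ when $g=0$, we see that $\Lambda(f_\alpha^\top f_{\alpha'}):=G^{\alpha\alpha'}$ defines a positive linear map into $L^\infty$. Since $\Lambda1=1$, we have $\Lambda g\le\sup g$. Extend $\Lambda$ under this bound to all bounded functions on $\mA^\cC$. The bound makes the extension positive.

\emph{Step 2. Its kernels.} Choose versions of $\Lambda g$ for $g$ in a countable dense rational subspace of $C(\overline\mA^{\cJ})$ containing $1$. Outside one predictable null set, they form a positive unital $\mathbb Q$-linear functional. The Riesz theorem gives a predictable probability kernel $\lambda^\cJ$ with $\lambda^\cJ(g)=\Lambda g$ for all $g\in C(\overline\mA^{\cJ})$. For a polynomial $g$, \eqref{eq:same} with the probes $g\epsilon_1$ and $\epsilon_1$ gives $\Lambda(g(a_\rho))=\rho(g)$. Hence the marginals are as claimed, and $\lambda^\cJ$ is carried by $\mA^\cJ$ after a change on a null set.

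By inf-convolution, any $g\in C_b(\mA^\cJ)$ is the increasing limit on $\mA^\cJ$ of functions $g_k\in C(\overline\mA^{\cJ})$. So $\Lambda g\ge\lambda^\cJ(g_k)\uparrow\lambda^\cJ(g)$. The same holds for $-g$, whence $\Lambda g=\lambda^\cJ(g)$. This gives consistency and the formula for $G^{\alpha\alpha'}$.
\end{proof}

Let $\gamma^{\rho,\rho'}$ be the law of $(a_\rho,a_{\rho'})$ under these kernels. It is determined by the brackets of the probes, so it is the coupling of \cite[Proposition~5.5]{Kotlov}. A \emph{common-label lift} is a family of $\bH$-predictable $\pi^\rho\in\cR$, $\rho\in\cC$, such that $(\pi^\rho,\pi^{\rho'})_\#\di r=\gamma^{\rho,\rho'}$ $\oP$-a.e.\ for each pair $\rho,\rho'$.

\subsection{Common labels and common noise}

\begin{definition}\label{def:sep}
The assignment is \emph{separable} on $\cC$ if there is a sequence $(\alpha_k)$ such that, for every $\alpha$,
\[
\inf_c\frac{\di}{\di t}\Big[Y^\alpha-\sum_kc_kY^{\alpha_k}\Big]_t=0\quad\oP\text{-a.e.},
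\]
where $c$ runs through the finitely supported rational sequences.
\end{definition}

\begin{remark}
The countable residual multiplicity assumed in \cite[Definition~5.7]{Kotlov} requires this, with a common null set, for the residual martingales $Y^\alpha-\int\rho(f)^\top\dint W$. These are orthogonal to $W$ by \eqref{eq:ground}. Adding $(\rho,\epsilon_1),\dots,(\rho,\epsilon_d)$ to the sequence, for one $\rho\in\cC$, shows that this assumption implies Definition~\ref{def:sep}.
\end{remark}

\begin{theorem}\label{thm:ordinary}
If the assignment is separable on $\cC$, then a common-label lift exists. Given any such lift, put $v^{(\rho,f)}:=f\circ\pi^\rho$, and let $Q$ project onto the closed span of the $v^{\alpha_k}$. There is an $\bH$-adapted cylindrical $\bF$-martingale $\mM$ with covariance density $Q$ such that:
\begin{enumerate}[\upshape(i)]
\item $\mM(c)=c^\top W$ for $c\in\bR^d$, and $[\mM(h),N]\equiv0$ for $h\in\mH_0$ and all local $\bG$-martingales $N$;
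\item for $(\rho,\mS)\in\cC\times\cS$, $Y^{\rho;\mS}$ is the unique strong solution of \eqref{eq:cyl} with $(\pi^\rho,\mM)$ in place of $(\pi,\mB)$.
\end{enumerate}
On a Wiener extension, $\mM$ can be completed to a driver for which {\upshape(ii)} still holds.
\end{theorem}

\begin{proof}
\emph{Step 1. The lift.} Write $z=(\omega,t)$, and let $\cC_0$ be the set of controls occurring in $(\alpha_k)$. Fix $\alpha=(\rho,f)$ and put $\cJ:=\cC_0\cup\{\rho\}$. Separability says that, for a.e.\ $z$, the function $f_\alpha$ lies in the closed span of the $f_{\alpha_k}$ in $L^2(\lambda^\cJ_z;\bR^d)$. By Gram--Schmidt, its projection onto the first $n$ of them is a jointly measurable function of $(z,a_{\cC_0})$. By dominated convergence, these projections tend to $f_\alpha$ in $L^2(\oP(\di z)\lambda^\cJ_z(\di a))$.

Let $f$ run through the coordinates of the embedding, multiplied by $\epsilon_1$. It follows that $a_\rho=\theta^\rho(z,a_{\cC_0})$ a.e., for a map $\theta^\rho$ into $\mA$ that is measurable for the product of the $\bH$-predictable and Borel $\sigma$-algebras. Any probability kernel into a Polish space is the image of Lebesgue measure on $[0,1]$ under a jointly measurable map \cite[Lemma~4.22]{Kallenberg}. Let $\Psi_z(r)$ be such a map for $\lambda^{\cC_0}$, and set $\pi^\rho_z(r):=\theta^\rho(z,\Psi_z(r))$. Consistency with $\lambda^{\cC_0\cup\{\rho,\rho'\}}$ shows that $(\pi^\rho_z,\pi^{\rho'}_z)$ has law $\gamma^{\rho,\rho'}_z$. In particular, $\pi^\rho$ inherits the moment bound of $\rho$.

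\emph{Step 2. The noise.} For any lift, the definition of $\gamma^{\rho,\rho'}$ and \eqref{eq:ground} give
\[
\di[Y^\alpha,Y^{\alpha'}]=\langle v^\alpha,v^{\alpha'}\rangle\dint t,\qquad \di[Y^\alpha,N]=\langle v^\alpha,\kappa^N\rangle\dint t.
\]
Separability now says that $Qv^\alpha=v^\alpha$; in particular, $Q$ fixes $\bR^d$. Apply Gram--Schmidt pointwise to $(v^{\alpha_k})$, keeping zero vectors. This gives $e^k=\sum_{j\le k}c_{kj}v^{\alpha_j}$ with $\bH$-predictable $c_{kj}$. The vector stochastic integrals $\beta^k:=\int\sum_{j\le k}c_{kj}\dint Y^{\alpha_j}$ exist because $\|e^k\|\le1$, and $\di[\beta^k,\beta^l]=\langle e^k,e^l\rangle\dint t$. Hence the orthogonal series
\[
\mM(w):=\sum_k\int\langle w,e^k\rangle\dint\beta^k
\]
defines an $\bH$-adapted cylindrical martingale with covariance density $Q$, and gives its stochastic integrals. Summing brackets, we find
\[
\di[\mM(w),Y^\alpha]=\langle w,v^\alpha\rangle\dint t,\qquad \di[\mM(w),N]=\langle w,\kappa^N\rangle\dint t.
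\]
The first identity gives $[Y^\alpha-\mM(v^\alpha)]\equiv0$, so $Y^\alpha=\mM(v^\alpha)$ and $\mM(\epsilon_i)=W^i$. The second completes (i).

\emph{Step 3. The equation.} Fix $(\rho,\mS)$. Let $\cV$ consist of the $f\circ\pi^\rho$, where the components of $f$ are rational polynomials. These $f$ are dense in every $L^2(\rho_z;\bR^d)$. By \eqref{eq:same}, Lemma~\ref{lem:ident} therefore applies to each coordinate of $L^{\rho;\mS}$, with $w_t^\top$ the corresponding row of $\sigma(t,Y^{\rho;\mS}_t,\pi^\rho_t(\cdot))$. This gives the equation in (ii), and also $Qw=w$. Uniqueness follows from Lemma~\ref{lem:gronwall}.

Finally, take an independent cylindrical Brownian motion $\mB^0$ on a product extension, and set $\mB(h):=\mM(h)+\mB^0(h-Qh)$. Its covariance density is the identity, and it is a driver by (i) and Lemma~\ref{lem:indep}. Since $Qw=w$, we have $\mB(w)=\mM(w)$.
\end{proof}

\section{Conclusion}

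Theorems~\ref{thm:approx} and~\ref{thm:converse} recover Kotlov's characterization in full, and Theorem~\ref{thm:ordinary} recovers its companion for ordinary relaxed controls. The approximation rests on the identity \eqref{eq:exp}, one Euler scheme, and one spare direction of the noise. The further results of \cite{Kotlov} on residual representations, stability, and martingale measures are not needed for this, and we have not reproved them.

\end{document}
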